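\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\PV}{PV}
\DeclareMathOperator{\supp}{supp}

\title[Regularity for the Boltzmann equation by velocity averaging]{Global regularity for the Boltzmann equation without cut-off by velocity averaging}
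\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Imbert and Silvestre on $C^\infty$ estimates for the non-cutoff Boltzmann equation under bounds on the mass, energy and entropy densities. Like the original proof, it starts from the known pointwise upper bounds for the solution. From there, one energy estimate and an averaging lemma replace the weak Harnack inequality, the Schauder estimates, the kinetic H\"older spaces and the change of variables for large velocities.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Boltzmann equation governs the density $f(t,x,v)\geq 0$ of the particles of a dilute gas with position $x$ and velocity $v$. In dimension $d \geq 2$, it reads
\begin{equation}\label{e:boltzmann}
\partial_t f + v\cdot\nabla_x f = \Q(f,f) \qquad \text{in } (0,T)\times\R^d\times\R^d .
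\end{equation}
The collision operator acts on the velocity variable alone,
\begin{equation}\label{e:Q}
\Q(F,g)(v) = \int_{\R^d}\int_{S^{d-1}} \big(F(v_*')g(v') - F(v_*)g(v)\big)\, B \dd\sigma \dd v_* ,
\end{equation}
where
\[ v' = \frac{v+v_*}2 + \frac{|v-v_*|}2\sigma, \qquad v_*' = \frac{v+v_*}2 - \frac{|v-v_*|}2\sigma, \qquad \cos\theta = \frac{v-v_*}{|v-v_*|}\cdot\sigma . \]
Long-range interactions are modelled by kernels with a non-integrable singularity at $\theta=0$,
\begin{equation}\label{e:B}
B = |v-v_*|^\gamma\, b(\cos\theta), \qquad b(\cos\theta)\approx |\sin(\theta/2)|^{-(d-1)-2s}, \qquad \gamma>-d, \quad s\in(0,1).
\end{equation}

This singularity makes $\Q$ a diffusion of order $2s$ in velocity. Imbert and Silvestre \cite{IS} proved that the diffusion keeps the solution smooth for as long as its macroscopic densities behave well, in the following sense.

\begin{ass}[Hydrodynamic bounds]\label{a:hydro}
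There are positive constants $m_0$, $M_0$, $E_0$, $H_0$ such that, at every point $(t,x)$,
\[ m_0\leq \int_{\R^d} f \dd v\leq M_0, \qquad \int_{\R^d} f|v|^2 \dd v\leq E_0, \qquad \int_{\R^d} f\ln f \dd v\leq H_0 . \]
\end{ass}

The purpose of this article is to give a simpler proof of their result.

\begin{thm}[Global regularity estimates -- {\cite[Theorem 1.2]{IS}}]\label{t:main}
Suppose that the kernel satisfies \eqref{e:B} with $\gamma+2s\in[0,2]$. Let $f$ be a solution of \eqref{e:boltzmann}, in the sense of Definition~\ref{d:solution}, for which Assumption~\ref{a:hydro} holds. Then, for every derivative $D^k$ in $(t,x,v)$, $k\in\N^{1+2d}$, and all $q>0$ and $\tau>0$,
\[ \|(1+|v|)^q D^k f\|_{L^\infty([\tau,T)\times\R^d\times\R^d)} \leq C_{k,q,\tau}. \]
If $\gamma>0$, the constant is determined by $k$, $q$, $\tau$, $m_0$, $M_0$, $E_0$, $H_0$, $d$ and the parameters in \eqref{e:B}. If $\gamma\leq0$, it also depends on the quantities $N_p=\sup_{x,v}(1+|v|)^p f_0(x,v)$, $p \geq 0$, associated with the initial data $f_0$.
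\end{thm}

In particular, the constants depend neither on $T$ nor on the period of $f$ in $x$.

The proof in \cite{IS} begins with the upper bounds $f\lesssim (1+|v|)^{-q}$, which had been obtained earlier in \cite{S,IMS} and which we recall in Theorem~\ref{t:decay}. We begin at the same place. Everything that comes after is replaced by the next statement, in which $\jb v=(1+|v|^2)^{1/2}$.

\begin{thm}[Bounded solutions are smooth]\label{t:local}
Suppose that the kernel satisfies \eqref{e:B}, and let $r>0$. Let $f$ be a weak solution of \eqref{e:boltzmann} in $(-r,0)\times B_r\times\R^d$ such that, for some constants $m_0>0$ and $A_q$,
\begin{equation}\label{e:bounds}
0\leq f\leq A_q\jb v^{-q} \quad\text{for all } q\geq0, \qquad\text{and}\qquad \int_{\R^d} f\dd v\geq m_0 .
\end{equation}
Then, for all $k\in\N^{1+2d}$ and $q\geq0$,
\[ \|\jb v^q D^k f\|_{L^\infty((-r/2,0)\times B_{r/2}\times\R^d)}\leq C . \]
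The constant $C$ depends only on $k$, $q$, $r$, $m_0$, $d$, the parameters in \eqref{e:B} and finitely many of the constants in \eqref{e:bounds}.
\end{thm}

Weak solutions are defined in Section~\ref{s:weak}. Apart from elementary Fourier analysis, the proof of Theorem~\ref{t:local} uses only two classical facts from \cite{ADVW}, stated in Lemma~\ref{l:advw}.

\begin{remark}
Theorem~\ref{t:local} is local in $(t,x)$, holds for all $\gamma>-d$, and requires no regularity of $f$ or $b$. The condition $\gamma+2s\in[0,2]$, the periodicity and the qualitative smoothness of $f$ enter Theorem~\ref{t:main} only through Theorem~\ref{t:decay}.
\end{remark}

\subsection{Previous regularity results}

The first smoothing results for the inhomogeneous equation were proved by energy methods, for solutions that already have five derivatives in weighted $L^2$ spaces \cite{AMUXY,CH}. In the homogeneous case, Littlewood--Paley decompositions were used for this purpose in \cite{AE}.

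To start from bounded solutions, Imbert and Silvestre regard \eqref{e:boltzmann} as a linear equation with a rough kernel. A weak Harnack inequality \cite{ISharnack} gives H\"older continuity, and Schauder estimates \cite{ISschauder} give higher regularity. In \cite{IS}, these local results are made uniform for large velocities by a change of variables, and then iterated on increments in kinetic H\"older spaces. Loher \cite{L1,L2} found quantitative proofs of the two linear estimates. The same scheme has been extended to very soft potentials by Henderson, Snelson and Tarfulea \cite{HST}, and to other macroscopic assumptions by Fern\'andez-Real, Ros-Oton and Weidner \cite{FRW}. To our knowledge, all previous proofs of Theorem~\ref{t:main} follow this scheme. It yields information that our method does not, notably H\"older estimates for general linear equations.

The work closest to ours in method is that of Deng and Sakamoto \cite{DS} on uniqueness for soft potentials. They use a dyadic decomposition adapted to the kinetic scaling, they exploit that $\Q(F,g)$ is of negative order in $F$, and they combine this with a hypoelliptic gain for the low velocity frequencies. This combination, which is central below, should be credited to them. Our contribution is to show that it improves the regularity of any bounded solution, starting from none, and to prove the estimates that this requires in a few lines each.

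The averaging lemma goes back to \cite{GLPS}, and its use for hypoelliptic estimates to \cite{Bouchut}. We prove the version we need by the multiplier method of Jabin, Lin and Tadmor \cite{JLT} and Ars\'enio and Lerner \cite{AL}. The Fourier representation of $\Q$ rests on an identity of Bobylev \cite{Bobylev}. The splitting of the commutator in Lemma~\ref{l:commutator} is the usual one in paradifferential calculus.

\subsection{Strategy of proof}

Let $\xi$ and $\eta$ be the Fourier variables of $x$ and $v$. Let $P_\lambda$ localize to the frequencies where $|\xi|^{1/\kappa}+|\eta|\approx\lambda$, with $\kappa$ slightly smaller than $1+2s$. We prove that a local bound $\|P_\lambda f\|_{L^2}\lesssim\lambda^{-\alpha}$ implies the same bound with a larger $\alpha$. The iteration starts at $\alpha=0$.

The obstacle in the energy estimate for $P_\lambda f$ is the term $\Q(P_\lambda f,f)$. Counting derivatives, it is as large as the dissipation, and for a linear equation with a rough kernel it would block the argument. However, $\Q(F,g)$ depends on $F$ only through an average in velocity. There are two cases.
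\begin{itemize}
\item The part of $P_\lambda f$ with $|\eta|\gtrsim\sqrt\lambda$ oscillates in $v$, so that its average is small (Lemma~\ref{l:upper}).
\item The part with $|\eta|\lesssim\sqrt\lambda$ oscillates in $x$, and it is small by the averaging lemma (Lemma~\ref{l:averaging}).
\end{itemize}
In both cases we gain a power of $\lambda$. This gain also takes care of large velocities. Since $f$ decays faster than any polynomial, a polynomial weight costs an arbitrarily small power of $\lambda$, and we never need to know how the ellipticity degenerates.

\subsection{Notation}

We write $a\lesssim b$ for $a\leq Cb$, where $C$ may depend on the quantities listed in Theorem~\ref{t:local} and on the exponents and cutoff functions at hand. It never depends on the large parameters $\lambda$, $\mu$, $\nu$ and $R$. We set
\[ \T=\partial_t+v\cdot\nabla_x, \qquad \|g\|=\|g\|_{L^2}, \qquad \|g\|_{p,q}=\|\jb v^q g\|_{L^p}, \qquad \|g\|_{H^a}=\|\jb{D_v}^a g\|_{L^2}. \]
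These norms, and the $L^2$ pairing $(\cdot,\cdot)$, are taken over all the variables of the function: either $v\in\R^d$, or $(t,x,v)\in(-r,0)\times\R^d\times\R^d$. Note that $H^a$ counts derivatives in $v$ only. The \emph{spectrum} of $g$ is the support of its Fourier transform $\hat g$ in $(x,v)$. Two exponents are fixed throughout,
\[ n=d+3+|\gamma|, \qquad \beta=\tfrac15\min(s,d+\gamma). \]
With this choice, $|z|^\gamma\jb z^{2-n}$ and $|z|^{\gamma-\beta}\jb z^{2-n}$ are integrable in $\R^d$.

\section{Preliminary estimates for the Boltzmann equation}

\subsection{Decay estimates}

Theorem~\ref{t:main} concerns the following solutions.

\begin{defn}\label{d:solution}
A \emph{solution} is a nonnegative function $f\in C^\infty((0,T)\times\R^d\times\R^d)$, periodic in $x$, which satisfies \eqref{e:boltzmann} at every point, and such that $\jb v^q f\to0$ as $|v|\to\infty$, locally uniformly in $(t,x)$, for every $q$.
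\end{defn}

The definition in \cite{IS} also has an integrability condition on $D_v^2f$, which we do not need. We quote the next result for the same kernels and solutions as in \cite[Theorem 2.2]{IS}. It builds on the $L^\infty$ estimate of \cite{S}.

\begin{thm}[Pointwise upper bounds -- {\cite[Theorem 1.3]{IMS}}]\label{t:decay}
Under the hypotheses of Theorem~\ref{t:main}, for all $\tau>0$ and $q\geq0$ there is a constant $A_q$ such that
\[ f\leq A_q\jb v^{-q}\qquad\text{in } [\tau,T)\times\R^d\times\R^d . \]
It depends only on $q$, $\tau$, $m_0$, $M_0$, $E_0$, $H_0$, $d$, the parameters in \eqref{e:B} and, if $\gamma\leq0$, the quantities $N_p$.
\end{thm}

\subsection{The weak formulation}\label{s:weak}

Replacing $b(\cos\theta)$ by $(b(\cos\theta)+b(-\cos\theta))\one_{\theta\leq\pi/2}$ does not change $\Q(f,f)$. From now on we assume that $b\approx\theta^{-(d-1)-2s}\one_{\theta\leq\pi/2}$. In particular, for $\theta_0\in(0,\pi/2]$ and $a\geq0$,
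\begin{equation}\label{e:angular}
\int_{\theta<\theta_0}\theta^2 b\dd\sigma\lesssim\theta_0^{2-2s}, \qquad \int_{\theta>\theta_0}\theta^s b\dd\sigma\lesssim\theta_0^{-s}, \qquad \int\min(1,a\theta)^2\, b\dd\sigma\lesssim a^{2s}.
\end{equation}

We describe a collision by the relative velocity $z=v-v_*$ and the jump $y=(|z|\sigma-z)/2$, so that $v'=v+y$ and $v_*'=v_*-y$. The point of these coordinates is that $y$ does not depend on $v$ once $z$ is fixed. We have
\begin{equation}\label{e:jump}
|y|=|z|\sin(\theta/2), \qquad\text{and the mean of $y$ over } \{\sigma:\theta=\text{const}\} \text{ is } -z\sin^2(\theta/2).
\end{equation}
For bounded measurable functions $F$ and $g$ with rapid decay, $\Q(F,g)$ is the distribution given by
\begin{equation}\label{e:weak}
(\Q(F,g),\varphi)=\iint F(v-z)\,g(v)\,|z|^\gamma\left(\PV\!\int\big(\varphi(v+y)-\varphi(v)\big)\,b\dd\sigma\right)\dd z\dd v .
\end{equation}
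Here $\PV$ is the limit of the integrals over $\{\theta>\eps\}$. By Taylor's formula, \eqref{e:angular} and \eqref{e:jump}, the inner integral is $O(\jb z^2\|\varphi\|_{C^2})$. A \emph{weak solution} is a function that satisfies \eqref{e:boltzmann} in the sense of distributions, with $\Q$ given by \eqref{e:weak}.

Solutions in the sense of Definition~\ref{d:solution} are weak solutions. Indeed, when $b$ is restricted to $\{\theta>\eps\}$, formula \eqref{e:weak} follows from \eqref{e:Q} by exchanging pre- and post-collisional velocities. For smooth functions with rapid decay, the truncated operators converge locally boundedly as $\eps\to0$, as is seen from their Carleman representation \cite{S}.

\subsection{Coercivity}

Given $F=F(v)\geq0$ and a weight $\Phi=\Phi(z)\geq0$, we define
\[ \D_\Phi(u)=\iiint\Phi(z)\,F(v-z)\,\big(u(v+y)-u(v)\big)^2\, b\dd\sigma\dd z\dd v . \]
We write $\D(u)$ when $\Phi=|z|^\gamma$, and $\D_1(u)$ when $\Phi=1$.

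\begin{lemma}[Cancellation and Maxwellian coercivity -- {\cite[Sections 3, 5 and 6]{ADVW}}]\label{l:advw}
Let $F\geq0$ be bounded with rapid decay, and let $u$ be a real Schwartz function on $\R^d$. For a constant $c_b$ depending only on $d$, $\gamma$ and $b$,
\begin{equation}\label{e:cancellation}
\D(u)=-2(\Q(F,u),u)+c_b\int(F*|\cdot|^\gamma)\,u^2\dd v .
\end{equation}
If moreover $\int F\dd v\geq m_0>0$, then
\begin{equation}\label{e:maxwell}
\|u\|_{H^s}^2\leq C\big(\D_1(u)+\|u\|^2\big),
\end{equation}
where $C$ depends on $d$, $b$, $m_0$ and an upper bound for $\int F\,(\jb v+\ln(1+F))\dd v$.
\end{lemma}

A crude comparison between $\D$ and $\D_1$ is enough for us.

\begin{lemma}[Coercivity]\label{l:coercivity}
Let $F=F(v)$ satisfy \eqref{e:bounds}. There is $R_0\lesssim1$ such that, for all $R\geq R_0$, all $q\geq0$ and every real Schwartz function $u$,
\[ \|u\|_{H^s}^2\lesssim R^{|\gamma|}\,\D(u)+\|u\|^2+R^{-q}\|\nabla u\|_{2,q+d+2}^2 . \]
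\end{lemma}

\begin{proof}
For $R\geq1$ we have $1\leq R^{|\gamma|}|z|^\gamma+\Phi'+\Phi''$, with $\Phi'=\one_{|z|<1/R}$ and $\Phi''=\one_{|z|>R}$. Thus $\D_1\leq R^{|\gamma|}\D+\D_{\Phi'}+\D_{\Phi''}$. We use $F\leq A_0$, Plancherel's identity in $v$ and \eqref{e:angular} to get
\[ \D_{\Phi'}(u)\lesssim\int_{|z|<1/R}\int|\hat u(\eta)|^2\int\min(1,|z||\eta|\theta)^2\,b\dd\sigma\dd\eta\dd z\lesssim R^{-d}\|u\|_{H^s}^2 . \]
For large $R$, this term is absorbed by the left hand side of \eqref{e:maxwell}.

For the other term, we write $(u(v+y)-u(v))^2\leq|z|^2\theta^2\int_0^1|\nabla u(v+\rho y)|^2\dd\rho$. Since $|y|\leq|z|/\sqrt2$, the points $v+\rho y$ and $v-z$ are at distance at least $|z|/4$. Hence $F(v-z)\lesssim|z|^{-p}\jb{v+\rho y}^p$ with $p=q+d+2$. Integrating in $v$ first,
\[ \D_{\Phi''}(u)\lesssim\int_{|z|>R}|z|^{2-p}\dd z\int\jb v^p|\nabla u|^2\dd v\lesssim R^{-q}\|\nabla u\|_{2,p}^2 . \qedhere \]
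\end{proof}

\section{Bounds for the bilinear operator $\Q(\cdot,\cdot)$}

\subsection{A Fourier representation}

Taking $\varphi(v)=e^{-i\eta\cdot v}$ in \eqref{e:weak}, we find that $\Q$ is a superposition of Fourier multipliers applied to products,
\begin{equation}\label{e:fourier}
\Q(F,g)=\int_{\R^d}|z|^\gamma\,\psi(z,D_v)\big[F(\cdot-z)\,g\big]\dd z, \qquad \psi(z,\eta)=\PV\!\int(e^{-i\eta\cdot y}-1)\,b\dd\sigma .
\end{equation}
In particular, $\Q$ commutes with translations in $(x,v)$. Moreover, if $F$ and $g$ have their spectra in compact sets $\Gamma$ and $\Gamma'$, then $\Q(F,g)$ has its spectrum in $\Gamma+\Gamma'$.

\begin{lemma}[Bounds for the symbol]\label{l:symbol}
For all $z,\eta\in\R^d$ and $|w|\leq1$,
\[ |\psi(z,\eta)|\lesssim\jb z^2\jb\eta^{2s}, \qquad |\psi(z+w,\eta)-\psi(z,\eta)|\lesssim|w|^s\jb z\jb\eta^{2s}. \]
\end{lemma}

\begin{proof}
Following Bobylev, we apply to $\sigma$ the reflection that exchanges $z/|z|$ and $\eta/|\eta|$. We obtain
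\[ \psi(z,\eta)=\PV\!\int(e^{-iz\cdot\zeta}-1)\,b(\cos\theta)\dd\sigma, \qquad \zeta=\frac{|\eta|\sigma-\eta}2, \]
where $\theta$ is now the angle between $\eta$ and $\sigma$. The vector $\zeta$ does not depend on $z$, and it satisfies \eqref{e:jump} with $\eta$ in place of $z$. For any $w\in\R^d$, we split the integral
\[ \psi(z+w,\eta)-\psi(z,\eta)=\PV\!\int e^{-iz\cdot\zeta}(e^{-iw\cdot\zeta}-1)\,b\dd\sigma \]
at $\theta_0=\jb\eta^{-1}$. For $\theta>\theta_0$, the factor in front of $b$ is bounded by $2(|w||\eta|\theta)^s$. For $\theta<\theta_0$, it equals $-iw\cdot\zeta+O(|w|(|w|+|z|)|\eta|^2\theta^2)$, and the mean of $w\cdot\zeta$ at fixed $\theta$ is $O(|w||\eta|\theta^2)$. By \eqref{e:angular},
\[ |\psi(z+w,\eta)-\psi(z,\eta)|\lesssim\big(|w|^s+|w|(1+|w|+|z|)\big)\jb\eta^{2s}. \]
This gives the second inequality. The first one follows by taking $z=0$, since $\psi(0,\eta)=0$.
\end{proof}

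\subsection{Bounds for rough functions}

Fix a radial function $\chi\in C_c^\infty(B_1)$ with $0\leq\chi\leq1$ and $\chi=1$ in $B_{1/2}$. Let $V_\mu=\chi(D_v/\mu)$. The second estimate below says that oscillations of $F$ in velocity are averaged out by $\Q$.

\begin{lemma}[Upper bounds]\label{l:upper}
Let $F$ and $g$ be functions of $(t,x,v)$, bounded and with rapid decay in $v$. For all $\mu\geq1$,
\begin{align}
\|\Q(F,g)\|_{H^{-2s}}&\lesssim\min\big(\|F\|_{2,n}\|g\|_{\infty,n},\ \|F\|_{\infty,n}\|g\|_{2,n}\big), \label{e:upper}\\
\|\Q((1-V_\mu)F,g)\|_{H^{-2s}}&\lesssim\mu^{-\beta}\|F\|_{2,n}\|g\|_{\infty,n}. \label{e:gain}
\end{align}
\end{lemma}

\begin{proof}
Let $m$ be the right hand side of \eqref{e:upper}. Since $\jb z\leq2\jb{v-z}\jb v$, we have $\|F(\cdot-z)g\|\lesssim m\jb z^{-n}$. From \eqref{e:fourier} and Lemma~\ref{l:symbol}, we get
\[ \|\Q(F,g)\|_{H^{-2s}}\lesssim m\int|z|^\gamma\jb z^{2-n}\dd z\lesssim m . \]

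Next, we claim that for all $w\in\R^d$,
\begin{equation}\label{e:translate}
\|\Q(F-F(\cdot-w),g)\|_{H^{-2s}}\lesssim|w|^\beta\jb w^n\|F\|_{2,n}\|g\|_{\infty,n}.
\end{equation}
For $|w|>1$, this follows from \eqref{e:upper}. For $|w|\leq1$, we move the translation onto the symbol,
\[ \Q(F-F(\cdot-w),g)=\int\big(|z|^\gamma\psi(z,D_v)-|z-w|^\gamma\psi(z-w,D_v)\big)\big[F(\cdot-z)\,g\big]\dd z . \]
By Lemma~\ref{l:symbol}, it remains to check that
\[ \int\Big(|w|^s|z|^\gamma+\big||z|^\gamma-|z-w|^\gamma\big|\Big)\jb z^{2-n}\dd z\lesssim|w|^\beta . \]
The first term is fine because $\beta\leq s$. For the second one, the region $|z|\leq2|w|$ contributes $O(|w|^{d+\gamma})$, and elsewhere $\big||z|^\gamma-|z-w|^\gamma\big|\lesssim|w||z|^{\gamma-1}\leq|w|^\beta|z|^{\gamma-\beta}$. This proves \eqref{e:translate}.

Finally, $(1-V_\mu)F=\int\mu^d\check\chi(\mu w)\,(F-F(\cdot-w))\dd w$, where $\check\chi$ is a Schwartz function. Integrating \eqref{e:translate} in $w$ gives \eqref{e:gain}.
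\end{proof}

\subsection{Bounds for smooth functions}

The following standard estimate is used only to recover time derivatives at the very end.

\begin{lemma}[Pointwise bound]\label{l:smooth}
For Schwartz functions $F$ and $g$ on $\R^d$ and $q\geq0$,
\[ \|\Q(F,g)\|_{\infty,q}\lesssim\sum_{i,j\leq2}\|\nabla^iF\|_{\infty,q+n}\|\nabla^jg\|_{\infty,q+n}. \]
\end{lemma}

\begin{proof}
Call $m$ the right hand side. The integrand in \eqref{e:Q} is $(G(1)-G(0))B$, where $G(\rho)=F(v_*-\rho y)g(v+\rho y)$. The two velocities in $G(\rho)$ have sum $v+v_*$. Their difference $(1-\rho)z+\rho|z|\sigma$ has length at least $|z|/\sqrt2$, because $\theta\leq\pi/2$. Therefore $|v+\rho y|^2+|v_*-\rho y|^2\geq\frac12(|v|^2+|v_*|^2)$, and
\[ \jb{v+\rho y}\jb{v_*-\rho y}\gtrsim\jb v+\jb z\qquad\text{for }\rho\in[0,1]. \]
We expand $G$ to second order and apply \eqref{e:jump} to the term $G'(0)$, which is linear in $y$. We find that the mean of $G(1)-G(0)$ at fixed $\theta$ is $O(m\theta^2\jb z^{2-n}\jb v^{-q})$. It remains to integrate against $|z|^\gamma b\dd\sigma\dd z$.
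\end{proof}

\section{Kinetic frequencies and velocity averaging}\label{s:frequencies}

\subsection{The frequency decomposition}

Let us fix the amount of regularity $\bar\alpha\geq0$ that we want to reach, and set
\begin{equation}\label{e:parameters}
\delta=\frac\beta{2(\bar\alpha+2)}, \qquad \kappa=1+2s-\delta .
\end{equation}
Note that $\delta\leq s/20$ and $1<\kappa<3$. For $\lambda\geq1$, we define
\[ S_\lambda=\chi(\lambda^{-\kappa}D_x)\,\chi(\lambda^{-1}D_v), \qquad P_\lambda=S_{2\lambda}-S_\lambda . \]
These operators are convolutions with real Schwartz kernels, rescaled to the size $\lambda^{-\kappa}$ in $x$ and $\lambda^{-1}$ in $v$. Like $V_\mu$, they are uniformly bounded for each of the norms $\|\cdot\|_{p,q}$ and $\|\cdot\|_{H^a}$.

Let $\Gamma_\lambda=\{|\xi|\leq\lambda^\kappa,\ |\eta|\leq\lambda\}$. The symbol of $S_\lambda$ is supported in $\Gamma_\lambda$. The symbol $p_\lambda$ of $P_\lambda$ is supported in $\Gamma_{2\lambda}$ and vanishes on $\Gamma_{\lambda/2}$. Since $\Gamma_{\lambda/4}+\Gamma_{\lambda/4}\subset\Gamma_{\lambda/2}$, we have, for $1\leq\nu\leq\lambda/4$,
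\begin{equation}\label{e:support}
P_\lambda S_{\lambda/4}\,g=0, \qquad P_\lambda(v_jS_{\lambda/4}\,g)=0, \qquad P_\lambda\Q(S_\nu F,S_{\lambda/4}\,g)=0 .
\end{equation}

In Fourier variables, $\T$ becomes $\partial_t-\xi\cdot\nabla_\eta$. Thus $[\T,P_\lambda]$ is the multiplier with symbol $-\xi\cdot\nabla_\eta p_\lambda$. This symbol is $O(\lambda^{\kappa-1})=O(\lambda^{2s-\delta})$, and it vanishes for $|\eta|<\lambda/2$. Consequently, for $\lambda\geq4$,
\begin{equation}\label{e:transport}
\|[\T,P_\lambda]g\|_{H^{-2s}}\lesssim\lambda^{-\delta}\|(1-S_{\lambda/4})g\| .
\end{equation}
The factor $\lambda^{-\delta}$ is the reason for taking $\kappa$ below the value $1+2s$ given by scaling.

We dispose of weights by H\"older's inequality, $\|h\|_{2,q}\leq\|h\|^{1-\eps}\|h\|_{2,q/\eps}^\eps$. For a family of functions $h_\lambda$ and $0\leq a'<a$, it says that
\begin{equation}\label{e:weights}
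\|h_\lambda\|\lesssim\lambda^{-a}\ \text{ and }\ \|h_\lambda\|_{2,q}\lesssim1\text{ for all } q \qquad\Longrightarrow\qquad \|h_\lambda\|_{2,q}\lesssim\lambda^{-a'}\text{ for all }q .
\end{equation}

\subsection{An averaging lemma}

We say that a real function $u$ on $(-r,0)\times\R^{2d}$ is \emph{regular} if $u(t)$ stays in a bounded subset of the Schwartz class, $\partial_tu\in L^2$, and $u$ vanishes near $t=-r$. Such a function satisfies the energy identity
\begin{equation}\label{e:energy}
\iint u(t)^2\dd x\dd v=2\int_{-r}^t\iint u\,\T u\dd x\dd v\dd t', \qquad -r<t\leq0 .
\end{equation}

\begin{lemma}[Velocity averaging]\label{l:averaging}
Let $u$ be regular, with $\hat u=0$ on $\Gamma_{\lambda/2}$. For $1\leq\mu\leq\lambda/2$,
\[ \|V_\mu u\|^2\lesssim\mu\lambda^{-\kappa}\,\|\T u\|_{H^{-2s}}\|u\|_{H^{2s}} . \]
\end{lemma}

\begin{proof}
Let $W=\frac\pi2+\arctan\frac{\xi\cdot\eta}{\mu|\xi|}$, so that $0<W<\pi$ and $\xi\cdot\nabla_\eta W\geq0$. At the points where $|\eta|\leq\mu$ and $\hat u\neq0$, we have $|\xi|\geq(\lambda/2)^\kappa$, and then $\xi\cdot\nabla_\eta W\geq|\xi|/(2\mu)\gtrsim\lambda^\kappa/\mu$. We multiply the identity $(\partial_t-\xi\cdot\nabla_\eta)\hat u=\widehat{\T u}$ by $2W\bar{\hat u}$, take real parts and integrate by parts in $t$ and $\eta$,
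\[ \iint W|\hat u(0)|^2\dd\xi\dd\eta+\iiint(\xi\cdot\nabla_\eta W)|\hat u|^2\dd\xi\dd\eta\dd t=2\operatorname{Re}\iiint W\,\widehat{\T u}\,\bar{\hat u}\dd\xi\dd\eta\dd t . \]
The left hand side is $\gtrsim\lambda^\kappa\mu^{-1}\|V_\mu u\|^2$, and the right hand side is $\lesssim\|\T u\|_{H^{-2s}}\|u\|_{H^{2s}}$.
\end{proof}

\section{The gain of regularity}

In this section, $f$ is as in Theorem~\ref{t:local}. A \emph{cutoff} is any real function $\phi\in C_c^\infty((-r,0]\times B_r)$ of the variables $(t,x)$. We extend $\phi f$ by zero to all $x\in\R^d$. For $\alpha\geq0$, we consider the following property.
\begin{equation}\label{e:H}
\text{For every cutoff $\phi$ and every $q\geq0$,}\qquad\|(1-S_\lambda)(\phi f)\|_{2,q}\lesssim\lambda^{-\alpha}\quad\text{for all }\lambda\geq1. \tag{$\mathrm H_\alpha$}
\end{equation}
It holds for $\alpha=0$, because of \eqref{e:bounds}. Our goal is the inductive step.

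\begin{prop}[Gain of regularity]\label{p:gain}
If $0\leq\alpha\leq\bar\alpha$, then $(\mathrm H_\alpha)$ implies $(\mathrm H_{\alpha+\delta/10})$.
\end{prop}

We assume \eqref{e:H}, with $0\leq\alpha\leq\bar\alpha$, for the rest of the section. We may suppose that $\lambda\geq\lambda_0$ for a large constant $\lambda_0 \lesssim 1$, since the conclusion is trivial for smaller values of $\lambda$. Given a cutoff $\phi$, let $\tilde\phi$ be another cutoff, with values in $[0,1]$, which equals $1$ in a neighborhood of $\supp\phi$. We set
\[ g=\phi f, \qquad F=\tilde\phi f, \qquad u=P_\lambda g, \qquad g^\hi=(1-S_{\lambda/4})g . \]
The norms $\|\cdot\|_{2,q}$ and $\|\cdot\|_{\infty,q}$ of these four functions are $\lesssim1$. By \eqref{e:H},
\begin{equation}\label{e:usize}
\|u\|_{2,q}+\|g^\hi\|_{2,q}\lesssim\lambda^{-\alpha}.
\end{equation}

\subsection{The equation for a dyadic block}

Since $\Q$ acts at fixed $(t,x)$, we have $\T g=\Q(F,g)+(\T\phi)f$. Therefore
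\begin{equation}\label{e:block}
\T u=P_\lambda\Q(F,g)+E_1+E_2, \qquad E_1=[\T,P_\lambda]g, \qquad E_2=P_\lambda\big((\T\phi)f\big).
\end{equation}
The derivatives of $\phi$ are cutoffs as well. Thus \eqref{e:transport}, \eqref{e:support} and \eqref{e:H} give
\begin{equation}\label{e:errors}
\|E_1\|_{H^{-2s}}\lesssim\lambda^{-\alpha-\delta}, \qquad \|E_2\|\lesssim\lambda^{-\alpha}.
\end{equation}

\begin{lemma}[Low velocity frequencies]\label{l:low}
The function $u$ is regular and $\|\T u\|_{H^{-2s}}\lesssim\lambda^{-\alpha}$. Moreover,
\begin{equation}\label{e:low}
\|V_\mu u\|^2\lesssim\mu\lambda^{-\kappa-\alpha}\|u\|_{H^{2s}}\qquad\text{for }1\leq\mu\leq\lambda/2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:support},
\[ P_\lambda\Q(F,g)=P_\lambda\Q\big((1-S_{\lambda/4})F,g\big)+P_\lambda\Q(S_{\lambda/4}F,g^\hi). \]
We apply \eqref{e:upper} to both terms, with the high frequency factor in $L^2$ and the other factor in $L^\infty$. Together with \eqref{e:H} and \eqref{e:errors}, this gives the bound for $\T u$.

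The function $g(t)$ is bounded, compactly supported in $x$ and rapidly decaying in $v$, uniformly in $t$. Hence $u(t)$ is bounded in the Schwartz class. Since $\T u$ has compact spectrum, it belongs to $L^2$, and so does $\partial_tu=\T u-v\cdot\nabla_xu$. Thus $u$ is regular, after a modification on a null set of times, and \eqref{e:low} follows from Lemma~\ref{l:averaging}.
\end{proof}

\subsection{The commutator with the collision operator}

The next lemma is the heart of the proof. As the first argument of $\Q$, the solution behaves as if it were more regular than \eqref{e:H} says.

\begin{lemma}[High frequencies in the first argument]\label{l:first}
For $\nu\geq\lambda_0$ and any bounded function $h$ with rapid decay in $v$,
\[ \|\Q((1-S_\nu)F,h)\|_{H^{-2s}}\lesssim\nu^{-\alpha-\beta/2}\|h\|_{\infty,n}. \]
\end{lemma}

\begin{proof}
We have $(1-S_\nu)F=\sum_{j\geq0}P_{2^j\nu}F$, with convergence for the norm $\|\cdot\|_{2,n}$. By \eqref{e:upper}, we can sum term by term, so it suffices to prove that
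\begin{equation}\label{e:oneblock}
\|\Q(P_\lambda F,h)\|_{H^{-2s}}\lesssim\lambda^{-\alpha-\beta/2}\|h\|_{\infty,n}\qquad\text{for }\lambda\geq\lambda_0 .
\end{equation}
Let $\mu=\sqrt\lambda$ and split $P_\lambda F=(1-V_\mu)P_\lambda F+V_\mu P_\lambda F$. Since $\|P_\lambda F\|_{2,n}\lesssim\lambda^{-\alpha}$, the first piece satisfies \eqref{e:oneblock} by \eqref{e:gain}.

For the second piece, we apply \eqref{e:low} with the cutoff $\tilde\phi$ in place of $\phi$. Using $\|P_\lambda F\|_{H^{2s}}\lesssim\lambda^{2s-\alpha}$, we get
\[ \|V_\mu P_\lambda F\|^2\lesssim\lambda^{\frac12-\kappa+2s-2\alpha}=\lambda^{-2\alpha-\frac12+\delta}\leq\lambda^{-2\alpha-\frac14}. \]
By \eqref{e:weights}, $\|V_\mu P_\lambda F\|_{2,n}\lesssim\lambda^{-\alpha-1/10}\leq\lambda^{-\alpha-\beta/2}$. We conclude with \eqref{e:upper}.
\end{proof}

\begin{lemma}[Commutator estimate]\label{l:commutator}
We have $\|P_\lambda\Q(F,g)-\Q(F,P_\lambda g)\|_{H^{-2s}}\lesssim\lambda^{-\alpha-\delta}$.
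\end{lemma}

\begin{proof}
Let $\nu=\lambda^{1-\delta}$. For $\lambda$ large enough, $\nu\leq\lambda/4$ and Lemma~\ref{l:first} applies. We write $F=F^\lo+(1-S_\nu)F$ with $F^\lo=S_\nu F$.

For the part $(1-S_\nu)F$, no cancellation is needed. Lemma~\ref{l:first}, with $h=g$ and $h=P_\lambda g$, bounds each of the two terms by $C\nu^{-\alpha-\beta/2}$. This is enough, because \eqref{e:parameters} gives
\[ (1-\delta)(\alpha+\beta/2)\geq\alpha+\beta/2-\delta(\bar\alpha+1)=\alpha+\delta . \]

For the part $F^\lo$, we may replace $g$ by $g^\hi$ in both terms, thanks to \eqref{e:support}. Let $K_\lambda$ be the kernel of $P_\lambda$, and let a subscript $e=(e_x,e_v) \in \R^{2d}$ denote the translation by $e$. Since $\Q$ commutes with translations,
\[ P_\lambda\Q(F^\lo,g^\hi)-\Q(F^\lo,P_\lambda g^\hi)=\int K_\lambda(e)\,\Q(F^\lo_e-F^\lo,g^\hi_e)\dd e . \]
We have $\|\nabla_xF^\lo\|_{\infty,n}\lesssim\nu^\kappa$ and $\|\nabla_vF^\lo\|_{\infty,n}\lesssim\nu$. Recalling \eqref{e:usize}, we get
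\[ \|F^\lo_e-F^\lo\|_{\infty,n}\lesssim(\nu^\kappa|e_x|+\nu|e_v|)\jb{e_v}^n, \qquad \|g^\hi_e\|_{2,n}\lesssim\lambda^{-\alpha}\jb{e_v}^n . \]
By \eqref{e:upper}, the $H^{-2s}$ norm of the integral is
\[ \lesssim\lambda^{-\alpha}\int|K_\lambda(e)|\,(\nu^\kappa|e_x|+\nu|e_v|)\jb{e_v}^{2n}\dd e\lesssim\lambda^{-\alpha}\big((\nu/\lambda)^\kappa+\nu/\lambda\big)\lesssim\lambda^{-\alpha-\delta}. \qedhere \]
\end{proof}

\subsection{The energy estimate}

\begin{lemma}[Gain in velocity]\label{l:energy}
We have $\|u\|_{H^s}\lesssim\lambda^{s-\alpha-3\delta/4}$.
\end{lemma}

\begin{proof}
By \eqref{e:block}, \eqref{e:errors} and Lemma~\ref{l:commutator},
\[ \T u=\Q(F,u)+E+E_2, \qquad \|E\|_{H^{-2s}}\lesssim\lambda^{-\alpha-\delta}, \qquad \|E_2\|\lesssim\lambda^{-\alpha}. \]
The energy identity \eqref{e:energy} gives $(\T u,u)\geq0$, that is, $-(\Q(F,u),u)\leq(E+E_2,u)$. At each point $(t,x)$, let $\D(u)\geq0$ be the form associated with $F(t,x,\cdot)$. We use \eqref{e:cancellation}, the bound $F*|\cdot|^\gamma\lesssim\jb v^{|\gamma|}$ and \eqref{e:usize}. Since $\|u\|_{H^{2s}}\lesssim\lambda^s\|u\|_{H^s}$, we obtain
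\begin{equation}\label{e:dissipation}
\iint\D(u)\dd x\dd t\lesssim\|E\|_{H^{-2s}}\|u\|_{H^{2s}}+\|E_2\|\|u\|+\|u\|_{2,n}^2\lesssim\lambda^{s-\alpha-\delta}\|u\|_{H^s}+\lambda^{-2\alpha}.
\end{equation}

Let $U=\{(t,x):\tilde\phi=1\}$. On this set $F=f$, so Lemma~\ref{l:coercivity} applies. We take $R=\lambda^{\delta/(4+4|\gamma|)}$, so that $R^{|\gamma|}\leq\lambda^{\delta/4}$. For every $q$ we have $\|\nabla_vu\|_{2,q+d+2}\lesssim\lambda$, and we choose $q$ so that $R^{-q}\lambda^2\leq\lambda^{-2\alpha}$. Integrating over $U$,
\[ \|\one_Uu\|_{H^s}^2\lesssim\lambda^{\delta/4}\iint\D(u)\dd x\dd t+\lambda^{-2\alpha}. \]
The complement of $U$ is at a positive distance $\rho_0$ from $\supp\phi$. There, only the part $|e_x|\geq\rho_0$ of the kernel contributes to $u=K_\lambda*g$. The $L^1$ norms of $K_\lambda$ and $\nabla_vK_\lambda$ over this region decay faster than any power of $\lambda$, so that $\|\one_{U^c}u\|_{H^s}\leq\|\one_{U^c}u\|_{H^1}\lesssim\lambda^{-\alpha}$.

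Adding the two regions and using \eqref{e:dissipation},
\[ \|u\|_{H^s}^2\lesssim\lambda^{s-\alpha-3\delta/4}\|u\|_{H^s}+\lambda^{\delta/4-2\alpha}. \]
The norm $\|u\|_{H^s}$ is finite and $\delta/8\leq s-3\delta/4$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:gain}]
Let $\mu=\lambda^{1-\delta/2}$. Lemma~\ref{l:energy} controls the velocity frequencies above $\mu$,
\[ \|(1-V_\mu)u\|\lesssim\mu^{-s}\|u\|_{H^s}\lesssim\lambda^{-\alpha+s\delta/2-3\delta/4}\leq\lambda^{-\alpha-\delta/4}. \]
For the frequencies below $\mu$, we combine it with \eqref{e:low},
\[ \|V_\mu u\|^2\lesssim\mu\lambda^{-\kappa-\alpha+s}\|u\|_{H^s}\lesssim\lambda^{-2\alpha-\delta/2+\delta-3\delta/4}=\lambda^{-2\alpha-\delta/4}. \]
Thus $\|P_\lambda g\|\lesssim\lambda^{-\alpha-\delta/8}$ for all large $\lambda$. Summing over the frequencies $2^j\lambda$, $j\geq0$, we get the same bound for $\|(1-S_\lambda)g\|$. The cutoff $\phi$ was arbitrary, and \eqref{e:weights} gives $(\mathrm H_{\alpha+\delta/10})$.
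\end{proof}

\section{The proof of Theorem~\ref{t:main}}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Let $\phi$ be a cutoff equal to $1$ on $[-r/2,0]\times B_{r/2}$, and let $g=\phi f$. We proceed in three steps.
\medskip

\textsc{Step 1.} We bound the derivatives in $x$ and $v$ of a given order $j$. Take $\bar\alpha=3j+2d+2$ in Section~\ref{s:frequencies}. Starting from $(\mathrm H_0)$, finitely many applications of Proposition~\ref{p:gain} give $(\mathrm H_{\bar\alpha})$. Each of them involves finitely many cutoffs and weights, so the constants depend on finitely many of the $A_q$. By \eqref{e:energy} and Lemma~\ref{l:low}, the function $u=P_\lambda g$ satisfies, for $\lambda\geq\lambda_0$,
\[ \sup_t\|u(t)\|_{L^2(\R^{2d})}^2\leq2\|\T u\|_{H^{-2s}}\|u\|_{H^{2s}}\lesssim\lambda^{2-2\bar\alpha}. \]
Its spectrum lies in $\Gamma_{2\lambda}$. This set has measure $\lesssim\lambda^{4d}$, and $|\xi|+|\eta|\lesssim\lambda^3$ on it. By Fourier inversion and the Cauchy--Schwarz inequality,
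\[ \|\nabla_{x,v}^jP_\lambda g\|_{L^\infty}\lesssim\lambda^{3j+2d+1-\bar\alpha}=\lambda^{-1}. \]
Since $g=S_{\lambda_0}g+\sum_{i\geq0}P_{2^i\lambda_0}g$, we conclude that $\|\nabla_{x,v}^jg\|_{L^\infty}\lesssim1$. This holds for every $j$.
\medskip

\textsc{Step 2.} We restore the weights. On each unit ball $\omega\subset\R^{2d}$ and for almost every $t$, the Landau--Kolmogorov interpolation inequality gives
\[ \|\nabla_{x,v}^jg\|_{L^\infty(\omega)}\lesssim\|g\|_{L^\infty(\omega)}^{1/2}\|g\|_{W^{2j,\infty}(\omega)}^{1/2}. \]
From \eqref{e:bounds} and \textsc{Step} 1, we deduce that $\|\nabla_{x,v}^jg\|_{\infty,q}\lesssim1$ for all $j$ and $q$.
\medskip

\textsc{Step 3.} We recover the time derivatives. Let $X$ be the space of smooth functions $h$ on $B_{r/2}\times\R^d$ for which all the semi-norms $\sup|\jb v^q\nabla_{x,v}^jh|$ are finite. By \textsc{Step} 2, $f(t)$ is bounded in $X$ for $t\in(-r/2,0)$. Translation invariance gives the Leibniz rule $\partial\Q(F,h)=\Q(\partial F,h)+\Q(F,\partial h)$ for derivatives in $x$ or $v$. Hence, by Lemma~\ref{l:smooth}, $\Q$ is a continuous bilinear map from $X\times X$ to $X$. The equation then shows that $t\mapsto f(t)$ is Lipschitz with values in $X$. Differentiating it repeatedly,
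\[ \partial_t^{l+1}f=-v\cdot\nabla_x\partial_t^lf+\sum_{i=0}^l\binom li\Q(\partial_t^if,\partial_t^{l-i}f), \]
and by induction on $l$ we bound every semi-norm of $\partial_t^lf$ in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:decay} and Assumption~\ref{a:hydro}, the bounds \eqref{e:bounds} hold in $[\tau/2,T)\times\R^d\times\R^d$, with constants that depend only on the quantities allowed in Theorem~\ref{t:main}. Given $t_0\in(\tau,T)$ and $x_0\in\R^d$, we apply Theorem~\ref{t:local} to $f(t_0+t,x_0+x,v)$ with $r=\tau/2$. It bounds $(1+|v|)^qD^kf$ in $(t_0-\tau/4,t_0)\times B_{\tau/4}(x_0)\times\R^d$, independently of $t_0$, $x_0$, $T$ and the period. These sets cover $[\tau,T)\times\R^d\times\R^d$.
\end{proof}

\end{document}
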